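\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H_0}
\newcommand{\Dc}{\mathcal D}
\newcommand{\lm}{\lambda}
\newcommand{\ld}{\lambda^\bullet}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{On the frequency maps of the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every equation of the KdV hierarchy on the circle we find the exact set of potentials in $H^{-1}$ to which its renormalized frequencies extend, and we determine their asymptotics. For $j\ge2$ the $j$th equation is shown to be illposed in $H^s$ for all $s<j-2$, which is sharp, but to be wellposed in $H^{-1}$ once the lower flows are factored out. The KdV frequency map is a closed analytic embedding. The nonlinear part of the KdV Hamiltonian is strictly concave on all of $\ell^2_+$, as conjectured by Korotyaev and Kuksin, while none of its higher analogues is concave.
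\end{abstract}

\section{Introduction}

This paper studies the frequencies of the equations
\begin{equation}\label{kdvj}
\partial_tu=X_j(u):=\partial_x\partial_uH_j,\qquad j\ge1,
\end{equation}
of the KdV hierarchy on $\mathbb T=\R/\mathbb Z$. We call \eqref{kdvj} KdV$j$. The first Hamiltonians are
\[
H_0=\tfrac12\int u^2,\qquad H_1=\tfrac12\int(u_x^2+2u^3),\qquad H_2=\tfrac12\int(u_{xx}^2+10uu_x^2+5u^4),
\]
and the others are normalized by \eqref{exp} below. We also write $X_0(u)=\partial_xu$. For $j=1,2$, Kappeler and Molnar \cite{KM} extended the frequencies to spaces of low regularity, with applications to wellposedness and convexity. We treat all $j$, reach the optimal regularity, and remove the genericity restrictions from their results on KdV. The method is outlined after the statements.

We work throughout in the Sobolev spaces $\Hs^s$ of real distributions of mean zero. Let $\ell^{\sigma,r}$ be the space of real sequences with norm $\|x\|_{\sigma,r}=(\sum_{n\ge1}n^{\sigma r}|x_n|^r)^{1/r}$, $\ell^{\sigma,r}_\C$ its complexification, and $\ell_+^{\sigma,r}$ its cone of nonnegative sequences. A map on the cone is called real analytic if it extends analytically to a complex neighborhood. Let $h^\sigma$ be the space of $(z_n)_{n\neq0}$ with $z_{-n}=\bar z_n$ and $\sum|n|^{2\sigma}|z_n|^2<\infty$.

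\begin{thm}[\cite{KP,KMT,KST}]\label{birk}
On a complex neighborhood of $\Hs^{-1}$ there is a canonical analytic map $\Phi\colon q\mapsto(z_n)_{n\ne0}$, with $\Phi(0)=0$, which restricts to a real analytic diffeomorphism $\Hs^s\to h^{s+1/2}$ for each $s\ge-1$. It maps the isospectral sets of $-\partial_x^2+q$ to the tori on which the actions $I_n=z_nz_{-n}$ are constant. Each $H_j$ is a real analytic function of $I\in\ell_+^{2j+1,1}$.
\end{thm}

In these coordinates KdV$j$ is solved by $z_n(t)=e^{i\om_n^{(j)}t}z_n(0)$, $n\ge 1$, where $\om_n^{(j)}=\partial_{I_n}H_j$. To renormalize the frequencies, define
\begin{equation}\label{Htilde}
\tilde H_j=-\frac{2^{2j+1}}{j+1}\,[x^{j+2}]\Big(1-\sum_{i\ge0}\frac{H_i}{4^{i+1}}x^{i+2}\Big)^{2j+2},
\end{equation}
where $[x^m]$ extracts the coefficient of $x^m$. Then $\tilde H_j-H_j$ is a polynomial in $H_0,\dots,H_{j-2}$. For instance, $\tilde H_0=H_0$, $\tilde H_1=H_1$ and $\tilde H_2=H_2-10H_0^2$. Put
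\[
H_j^\star=\tilde H_j-\sum_{n\ge1}(2n\pi)^{2j+1}I_n,\qquad \om_n^{(j)\star}=\partial_{I_n}H_j^\star .
\]
For $j=1,2$ these are the quantities studied in \cite{KM}. Finally, set $d_{nk}=|n^2-k^2|$ for $n\ne k$, $d_{nn}=n$, and
\[
\Dc^j=\begin{cases}\ell^{-1,1},&j=1,2,\\ \ell^{j-3,2},&j\ge3,\end{cases}\qquad s_j=\max(-1,\tfrac j2-2).
\]
For $s\ge-1$ one has $\ell^{2s+1,1}\subset\Dc^j$ exactly when $s\ge s_j$.

\begin{thm}[Extension and asymptotics of $\om^{(j)\star}$]\label{thm:freq}
Let $j\ge1$.

(i) Each $\om_n^{(j)\star}$ extends real analytically to $\Dc^j_+$, and
\begin{equation}\label{main}
\big|\om_n^{(j)\star}+2j(2j+1)(2n\pi)^{2j-2}I_n\big|\le C\sum_{k\ge1}\frac{nk^{2j-2}|I_k|^2+n^{2j-2}k|I_n||I_k|}{d_{nk}^2}.
\end{equation}
Every point of $\ell_+^{-1,1}$ has a neighborhood $V$ in $\ell^{-1,1}_\C$ such that one constant $C$ serves for all $n$ and all $I\in V\cap\Dc^j_\C$.

(ii) For $s_j\le s<j-1/2$, the map $\om^{(j)\star}\colon\ell_+^{2s+1,1}\to\ell^{2s+3-2j,1}$ is real analytic.

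(iii) If finitely supported $I^\nu$ converge in $\ell_+^{-1,1}$ to a point outside $\Dc^j$, then $\om_n^{(j)\star}(I^\nu)\to-\infty$ for each $n$. If $-1\le s<s_j$, then $\om_n^{(j)\star}$ is unbounded on the finitely supported points of every nonempty open subset of $\ell_+^{2s+1,1}$.
\end{thm}

\begin{rem}
In \cite{KM} the KdV2 frequencies are extended for $s>-1$. Theorem \ref{thm:freq} includes the endpoint $s=-1$. For $j=1,2$ and $I\in\ell_+^{2s+1,1}$, splitting the sum at $k=n/2$ and $k=2n$ shows that the right side of \eqref{main} is $O(n^{-3}+n^{2j-5-4s})$. For KdV the remainder in \cite{KM} is $o(n^{-3s-2})$ if $s<-1/3$ and $O(n^{-1})$ otherwise. In particular, on $L^2$ we obtain $\om_n^{(1)}=(2n\pi)^3-6I_n+O(n^{-3})$. The exponent $3$ is optimal by Remark \ref{rem:opt}.
\end{rem}

We turn to the solution maps. An equation is \emph{globally $C^0$-wellposed} [\emph{$C^\om$-wellposed}] in $\Hs^s$ if, for each $T>0$, its solution map on smooth data extends to a continuous [real analytic] map $\Hs^s\to C([-T,T],\Hs^s)$. We call it \emph{illposed} in $\Hs^s$ if the following holds for every $q\in\Hs^s\setminus\{0\}$ and every $t\neq0$: there are two sequences of smooth data, both converging to $q$ in $\Hs^s$, whose solutions at time $t$ converge in $\Hs^s$ to different limits.

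\begin{thm}[Wellposedness for KdV$j$]\label{thm:wp}
Let $j\ge1$, $s\ge-1$ and $t\ne0$.

(i) KdV$j$ is globally $C^0$-wellposed in $\Hs^s$ if $s\ge j-2$, and illposed if $s<j-2$. For $j\ge2$ and $s\ge j-2$, its time-$t$ map is nowhere locally uniformly continuous.

(ii) The equation with Hamiltonian $\tilde H_j$ is globally $C^0$-wellposed in $\Hs^s$ if $s\ge s_j$, and illposed if $s<s_j$. It is $C^\om$-wellposed if $s\ge j-3/2$. If $s_j\le s<j-3/2$, its time-$t$ map is nowhere locally uniformly continuous.

(iii) There are real analytic functions $c_0,\dots,c_{j-1}$ of $I\in\ell_+^{2j+1,1}$ such that
\begin{equation}\label{gauged}
\partial_tu=X_j(u)+\sum_{i<j}c_i(I(u))X_i(u)
\end{equation}
is globally $C^0$-wellposed in $\Hs^s$ for every $s\ge-1$.
\end{thm}

\begin{rem}
Wellposedness of KdV$j$ in $H^{j-2}(\mathbb T)$ is known. It is due to Kappeler and Topalov \cite{KT} for $j=1$ (see also \cite{KV}), to \cite{KM} for $j=2$, and to Klaus, Koch and Liu \cite{KKL} in general. Its sharpness was known for $j=1$ \cite{Mo} and $j=2$ \cite{KM}, and appears to be new for $j\ge3$. For $j\ge2$, the sequences that prove illposedness in $\Hs^{-1}$ also exclude wellposedness for every $s<-1$.

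On the line the whole hierarchy is wellposed in $H^{-1}$, by \cite{KV,BKV} for $j=1,2$ and by \cite{KKL} in general. Item (iii) is a periodic counterpart. Since the $c_i$ are conserved, \eqref{gauged} is KdV$j$ followed by the lower flows, run for the times $c_it$.

For $j=1$ the threshold $-1/2$ in (ii) goes back to \cite{CKSTT,CCT}. The statement at a fixed time was proved in \cite[Section 3.3]{KM} for $-2/3\le s<-1/2$, and conjectured there for $-1\le s<-2/3$. For $j=2$, wellposedness in (ii) was known for $s>-1$ \cite{KM}.
\end{rem}

The KdV frequency map is shown in \cite{KM} to be a local diffeomorphism on open dense subsets of $\ell^2_+$ and of $\ell_+^{2s+1,1}$, $-1<s<-1/2$. It is in fact a closed embedding.

\begin{thm}\label{thm:emb}
Let $Y$ be $\ell^2$, or $\ell^{2s+1,1}$ with $-1\le s<1/2$. Then $\om^{(1)\star}\colon Y_+\to Y$ is real analytic, injective and proper. At every $I\in Y_+$ its differential is invertible on $Y$ and differs from $-6\,\mathrm{Id}$ by a compact operator.
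\end{thm}

Korotyaev and Kuksin \cite{KK} proved that $H_1^\star$ is concave on $\ell_+^2$, using the finite-gap nondegeneracy theorem of Krichever and Bikbaev--Kuksin \cite{BK}. They conjectured that it is strictly concave everywhere. This was proved near the origin in \cite{KMMT}, on an open dense set in \cite{KM}, and recently at all finite-gap points by Huang \cite{Hu}. We prove the full conjecture. We also disprove the concavity of $H_2^\star$, which was expected in \cite[Section 4.2]{KM}.

\begin{thm}\label{thm:conv}
For $j\ge1$, $H_j^\star$ extends real analytically to $\ell_+^{j-1,2}$.

(i) For each $R>0$ there is $c>0$ such that
\[
\mathrm d_I^2H_1^\star(J,J)\le-c\|J\|_{\ell^2}^2\qquad\text{for all }J\in\ell^2\text{ and }I\in\ell_+^2\text{ with }\|I\|_{\ell^2}\le R.
\]

(ii) For $j\ge2$, $H_j^\star$ is not concave, and its Hessian on $\ell^{j-1,2}$ fails to be invertible at some one-gap point.
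\end{thm}

\paragraph{Formulas for the frequencies.}
Following \cite{KK,KMMT,KM}, we write $H_j^\star$ as a sum of integrals of powers of the quasimomentum $p$ around the spectral gaps. The derivative of $p$ with respect to an action is $p'$ times a sum of simple fractions, with poles at the critical points of $p$. This is an equation of L\"owner type, as used by Kargaev and Korotyaev (see \cite{Ko} and its references). Its coefficients are obtained by inverting a period matrix $N$. For real potentials, $N^{-1}$ is a stochastic matrix, and we prove a sharp entrywise bound for it on a complex neighborhood of $\Hs^{-1}$. This bound replaces the estimates for the roots of the $\psi$-functions in \cite{KM}.

For KdV, a residue computation of the kind familiar from Whitham theory \cite{Kr} factors the Hessian as $-A^\top\mu A$. Here $A$ is conjugate to $N^{-1}$, and $\mu$ is diagonal and positive. At finite-gap points, Huang \cite{Hu} derived from period normalizations a decomposition of the Hessian into a diagonal and a finite rank part. Our bounds for $A$ and $\mu$ do not depend on the number of open gaps, which allows us to pass to the limit.

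\emph{Notation.} We write $a\asymp b$ if $a/b$ lies between two positive constants, and $e_n$ for the $n$th unit sequence. We use without comment two standard facts \cite[Appendix A]{KP}. A locally bounded map into a sequence space, or into $L(\ell^1)$, is analytic if its entries are. A locally bounded pointwise limit of analytic functions is analytic.

\section{Preliminaries}

\subsection{Spectral theory}

Let $\lm_0^+,\lm_1^-,\lm_1^+,\dots$ be the periodic and antiperiodic eigenvalues of $-\partial_x^2+q$, let $\Delta$ be the discriminant, and let $\ld_k$, $k\ge1$, be the zeros of $\Delta'$. Primes denote $\lm$-derivatives. Put
\[
\gamma_k=\lm_k^+-\lm_k^-,\quad \tau_k=\tfrac12(\lm_k^++\lm_k^-),\quad G_k=[\lm_k^-,\lm_k^+],\quad G_0=\lm_0^++(-\infty,0].
\]
The following facts come from \cite{KMT,KMMT} and are collected in \cite[Section 2]{KM}. They hold, with uniform constants, on a complex neighborhood of any point of $\Hs^{-1}$.

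\begin{itemize}
\item[(S1)] There are disjoint convex open sets $U_k\supset G_k\cup\{\ld_k\}$, $k\geq 1$, independent of $q$, with $\dist(G_k,\partial U_k)\ge ck$. For large $k$, $U_k$ is the disc of radius $k$ about $k^2\pi^2$. For $\lm\in U_k$ and $\lm'\in U_l$, $k\ne l$, one has $|\lm-\lm'|\asymp d_{kl}$ and $|\lm-\lm_0^+|\asymp k^2$.
\item[(S2)] $\ld_k-\tau_k=O(\gamma_k^2/k)$ and $|\gamma_k|^2\asymp k|I_k|$.
\item[(S3)] $\Delta$, $\lm_0^+$, $\tau_k$, $\gamma_k^2$ and $\ld_k$ depend analytically on $q$.
\end{itemize}

Let $w_k=(\lm-\tau_k)\sqrt{1-\gamma_k^2/4(\lm-\tau_k)^2}$, with the principal root. The quasimomentum, which is $iF$ in the notation of \cite{KM}, is defined by
\begin{equation}\label{pprime}
p'(\lm)=\frac1{2\sqrt{\lm-\lm_0^+}}\prod_{m\ge1}\frac{\lm-\ld_m}{w_m(\lm)},\qquad p(\lm_0^+)=0.
\end{equation}
It is analytic in $\lm$ and $q$ away from $G_0$ and the gaps. It satisfies $2\cos p=\Delta$ and $p(\lm_k^\pm)=k\pi$. For a counterclockwise circuit $\Gamma_k\subset U_k$ around $G_k$ and $\ld_k$, write
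\[
\la f\ra_k=\frac i\pi\int_{\Gamma_k}f\,d\lm,\qquad p_k=p-k\pi .
\]
Then $I_k=\la p\ra_k$. For real $q$ one has $p_k(\lm\pm i0)=\pm iv(\lm)$ on $G_k$, where $v=\operatorname{arcosh}(|\Delta|/2)$. Hence $I_k=\frac2\pi\int_{G_k}v$. The maximum $h_k$ of $v$ on $G_k$ is attained at $\ld_k$.

Real potentials with finitely supported actions (finite-gap potentials) are smooth. For them the product \eqref{pprime} is finite, so $p$ is a hyperelliptic integral. Moreover $p^2$ is holomorphic across $G_0$, and for large $|\lm|$
\begin{equation}\label{exp}
p(\lm)=\sqrt\lm\Big(1-\sum_{i\ge0}\frac{H_i}{4^{i+1}\lm^{i+2}}\Big).
\end{equation}

\subsection{Functions of the actions}

Fix $I^0\in\ell_+^{-1,1}$. From now on $V$ is a ball about $I^0$ in $\ell_\C^{-1,1}$, to be shrunk finitely many times, and $V_+=V\cap\ell_+^{-1,1}$. By Lemma \ref{lem:act}, the quantities in (S3), the values of $p$, and the contour integrals formed from them are analytic functions of $I\in V$. Analytic functions on $V$ that agree at the finitely supported points of $V_+$ coincide. All constants are uniform on $V$ and in the indices $k,l,n$, unless stated otherwise. Put
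\[
g_k=k|I_k|,\qquad \ep_k=\frac{g_k}{k^2},\qquad \beta_n=\sum_{k\ge1}\frac{g_k}{d_{nk}^2}.
\]
Since $d_{nk}\ge\max(n,k)$, we have $\ep_n\le\beta_n\le\sum_k\ep_k=\|I\|_{-1,1}$, and $\beta_n\to0$ for each $I$. By shrinking $V$ we can make $\sum_{k>L}\ep_k$ and $\sup_{n>L}\beta_n$ as small as we like on $V$, for a suitable $L$.

\subsection{Roots and Abelian integrals}

If $f$ is holomorphic on $U_k$, contracting $\Gamma_k$ to $G_k$ gives
\begin{equation}\label{mean}
\la f/w_k\ra_k=-\frac2\pi\int_{-1}^1\frac{f(\tau_k+t\gamma_k/2)}{\sqrt{1-t^2}}\,dt .
\end{equation}
If moreover $|f|\le M$ on $U_k$, then $f''=O(M/k^2)$ on $G_k$. The linear Taylor term drops out by parity, so
\begin{equation}\label{taylor}
\la f/w_k\ra_k=-2f(\tau_k)+O(M\ep_k),\qquad \la fw_k\ra_k=\frac{\gamma_k^2}4\big(f(\tau_k)+O(M\ep_k)\big).
\end{equation}

\begin{lem}\label{lem:local}
On $U_k$ one has $p_k=\theta_kw_k$ and $p'=(\lm-\ld_k)\vt_k/w_k$, where $\theta_k$ and $\vt_k$ are holomorphic, $|\theta_k|\le C/k$ and $|\vt_k|\asymp1/k$. Moreover, $\theta_k(\tau_k)=\vt_k(\tau_k)+O(\ep_k/k)$.
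\end{lem}

\begin{proof}
By (S1) and (S2), each factor with $m\ne k$ in \eqref{pprime} has modulus $\asymp1$ on $U_k$ and equals $1+O(\ep_m)$ there. This gives the claim on $\vt_k$.

Both $p_k$ and $w_k$ change sign across $G_k$. Integrate $p'$ along the segment to $\lm$ from the nearest endpoint of $G_k$. Since $|\ld_k-\tau_k|\le C|\gamma_k|$, this gives $|p_k|\le C|w_k|/k$. So $\theta_k$ is holomorphic and bounded as claimed.

Finally, $\theta_k'w_k^2+(\lm-\tau_k)\theta_k=(\lm-\ld_k)\vt_k$. Differentiating at $\tau_k$ yields $\theta_k-\vt_k=\frac14\gamma_k^2\theta_k''+(\tau_k-\ld_k)\vt_k'$ at that point, and Cauchy's estimates apply.
\end{proof}

\subsection{The period matrix}

Define
\[
N_{kl}=-k\pi\Big\la\frac{p'}{\lm-\ld_l}\Big\ra_k,\qquad k,l\ge1,
\]
and write $N=D-B$, where $D=\diag(D_l)$ and $B$ has zero diagonal. For a matrix $K$, let $\|K\|_*$ be the least constant $C$ with $|K_{kl}|\le Cg_k/d_{kl}^2$ for all $k,l$.

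\begin{lem}\label{lem:N}
On $V$ one has $\|B\|_*\le C$ and $D_l=1+\sum_kB_{kl}=1+O(\beta_l)$. On $V_+$ one has, for $k\ne l$,
\begin{equation}\label{Breal}
B_{kl}=2k\int_{G_k}\frac{v\,d\lm}{(\lm-\ld_l)^2}\ge c\frac{g_k}{d_{kl}^2}.
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives $B_{kl}=k\pi\la p_k(\lm-\ld_l)^{-2}\ra_k$. This implies \eqref{Breal} and, by \eqref{mean}, the bound on $B$.

It remains to prove $\sum_kN_{kl}=1$. Both sides are analytic, so we may assume that $q$ is a finite-gap potential. Then $pp'$ is holomorphic off the open gaps and tends to $1/2$ at infinity. Deforming a large circle gives $\sum_k\la pp'/(\lm-\ld_l)\ra_k=-1$. By Lemma \ref{lem:local}, $p_kp'/(\lm-\ld_l)$ is holomorphic on $U_k$, also when $k=l$. Hence the $k$th summand is $-N_{kl}$.
\end{proof}

Since $D_k=-k\pi\la\vt_k/w_k\ra_k$ and $I_k=\la\theta_kw_k\ra_k$, the two lemmas and \eqref{taylor} give
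\begin{equation}\label{asym}
\theta_k(\tau_k),\ \vt_k(\tau_k)=\frac{1+O(\beta_k)}{2k\pi},\qquad I_k=\frac{\gamma_k^2}{8k\pi}(1+O(\beta_k)).
\end{equation}
On $V_+$ we also get $h_k^2=-(\theta_kw_k)^2(\ld_k)=\frac{I_k}{2k\pi}(1+O(\beta_k))$.

The next estimate is the basis for all that follows.

\begin{prop}\label{prop:T}
The inverse $T=N^{-1}$ is a bounded analytic map $V\to L(\ell^1_\C)$. One has $|D_l|\ge1/2$ and $\|T-D^{-1}\|_*\le C$. On $V_+$, moreover, $T\ge D^{-1}+D^{-1}BD^{-1}$ entrywise.
\end{prop}

\begin{proof}
By Lemma \ref{lem:N}, $N\colon V\to L(\ell^1_\C)$ is bounded and analytic. On $V_+$ we have $B\ge0$, and the column sums $(D_l-1)/D_l$ of $BD^{-1}$ are at most a constant smaller than $1$. So $T=D^{-1}\sum_{m\geq 0}(BD^{-1})^m$ exists and obeys the lower bound. By continuity, after shrinking $V$, $T$ is bounded and $|D_l|\ge1/2$ on $V$.

Write $B=B_0+B_1$, where $B_0$ consists of the rows $k\le L$. If $\sum_{k>L}\ep_k$ is small enough on $V$, Lemma \ref{lem:alg} shows that
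\[
T_1=(D-B_1)^{-1}=\sum_{m\ge0}(D^{-1}B_1)^mD^{-1}
\]
exists and satisfies $\|T_1-D^{-1}\|_*\le C$. Two applications of the resolvent identity give
\[
T=T_1+T_1(B_0+B_0TB_0)T_1 .
\]
The matrix $B_0TB_0$ has only the rows $k\le L$. As $T$ is bounded on $\ell^1$, its entries satisfy
\[
|(B_0TB_0)_{kl}|\le Cg_k\sum_{m\le L}|B_{ml}|\le C_Lg_kl^{-4}\le C_L'g_k/d_{kl}^2 .
\]
Another application of Lemma \ref{lem:alg} finishes the proof.
\end{proof}

\begin{lem}\label{lem:var}
Let $I\in V_+$ and $J$ be real sequences supported in a finite set $S$. Then the derivative of $p$ in the direction $J$ is
\[
\partial_Jp=-\rho_Jp',\qquad \rho_J=\sum_{l\in S}\frac{a_l}{\lm-\ld_l},\qquad a_l=\pi\sum_nT_{ln}nJ_n .
\]
One has $J_k=-\la\rho_Jp'\ra_k$. Every real linear combination of the $(\lm-\ld_l)^{-1}$, $l\in S$, is of the form $\rho_J$ with $J$ supported in $S$.
\end{lem}

\begin{proof}
Since $g_k=0$ for $k\notin S$, both $N$ and $T$ preserve the sequences supported in $S$. By continuity we may assume that $I_k>0$ for $k\in S$. From $2\cos p=\Delta$ we get $\partial_Jp/p'=\partial_J\Delta/\Delta'$. For $l\notin S$ one has $\Delta(\ld_l)=\pm2$ along the line $I+tJ$, so $\partial_J\Delta$ vanishes at $\ld_l$. Thus the quotient has at most simple poles, located at $\ld_l$ with $l\in S$. By \eqref{exp} it is $O(1/\lm)$ at infinity, so it equals $-\sum_{l\in S}a_l/(\lm-\ld_l)$ for some $a$. Differentiating $I_k=\la p\ra_k$ gives $k\pi J_k=(Na)_k$, and all claims follow.
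\end{proof}

\section{The KdV hierarchy}

\subsection{Frequencies}

For odd $m$ put
\[
R_k^{(m)}=\la p_k^m\ra_k,\qquad W^{(m)}_{kl}=-k\pi\Big\la\frac{(p_k^m)'}{\lm-\ld_l}\Big\ra_k,\qquad c_{jm}=\frac{4^j}{j+1}\binom{2j+2}m .
\]
Below, $\sum_m$ runs over $m=3,5,\dots,2j+1$.

\begin{lem}
For every finite-gap potential,
\begin{align}
H_j^\star&=\sum_{k\ge1}\sum_mc_{jm}(k\pi)^{2j+2-m}R_k^{(m)},\label{Hform}\\
\om_n^{(j)\star}&=\sum_{k\ge1}\sum_mc_{jm}(k\pi)^{2j+2-m}\,\frac nk\,(W^{(m)}T)_{kn}.\label{omform}
\end{align}
\end{lem}

\begin{proof}
By \eqref{Htilde} and \eqref{exp}, $\tilde H_j=\frac{4^j}{j+1}\frac i\pi\oint p^{2j+2}\,d\lm$, the integral being taken over a large circle. Deform the circle to the $\Gamma_k$ and expand $(k\pi+p_k)^{2j+2}$. The even powers of $p_k$ are holomorphic on $U_k$, and the linear term contributes $(2k\pi)^{2j+1}I_k$. This proves \eqref{Hform}. By Lemma \ref{lem:var},
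\[
\partial_{I_n}R_k^{(m)}=-\la(p_k^m)'\rho_{e_n}\ra_k=\frac nk(W^{(m)}T)_{kn},
\]
which proves \eqref{omform}.
\end{proof}

\begin{lem}\label{lem:W}
On $V$, for odd $m\ge3$,
\begin{align}
(W^{(m)}T)_{kn}&=\delta_{kn}W^{(m)}_{nn}/D_n+O\big(\ep_k^{(m-1)/2}g_k/d_{kn}^2\big),\label{WT}\\
W_{nn}^{(m)}&=O\big(\ep_n^{(m-1)/2}\big),\qquad W_{nn}^{(3)}=-\frac{3I_n}{4n\pi}(1+O(\beta_n)).\label{Wdiag}
\end{align}
There is $k_0$ such that on $V_+$
\begin{equation}\label{Wsign}
(W^{(3)}T)_{kn}\le-c\,\ep_kg_k/d_{kn}^2,\qquad k\ge k_0,\quad k\ne n.
\end{equation}
\end{lem}

\begin{proof}
For $l\ne k$, integration by parts and \eqref{mean} give
\[
W_{kl}^{(m)}=-k\pi\la\theta_k^mw_k^m(\lm-\ld_l)^{-2}\ra_k=O\big(\ep_k^{(m-1)/2}g_k/d_{kl}^2\big).
\]
On the diagonal, $W_{kk}^{(m)}=-mk\pi\la\theta_k^{m-1}\vt_kw_k^{m-2}\ra_k$. So \eqref{Wdiag} follows from \eqref{mean}, \eqref{taylor} and \eqref{asym}. Now Proposition \ref{prop:T} and Lemma \ref{lem:alg} yield \eqref{WT}.

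On $V_+$ and for $l\neq k$ we have $W_{kl}^{(3)}=2k\int_{G_k}v^3(\lm-\ld_l)^{-2}d\lm\le h_k^2B_{kl}$. For $k\ne n$, the identity $NT=\mathrm{Id}$ says $\sum_lB_{kl}T_{ln}=D_kT_{kn}$. Since $T\ge0$,
\[
(W^{(3)}T)_{kn}\le\big(W^{(3)}_{kk}+h_k^2D_k\big)T_{kn}=\frac{I_k}{k\pi}\Big(-\frac34+\frac12+O(\beta_k)\Big)T_{kn}.
\]
Finally, $T_{kn}\ge B_{kn}/(D_kD_n)\ge cg_k/d_{kn}^2$, and $\beta_k$ is small for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
(i) Insert \eqref{WT} into \eqref{omform}. The error terms contribute $O(\sum_knk^{2j-2}|I_k|^2/d_{nk}^2)$. Since $k^4/d_{nk}^2\le Cn^2$, this is $O(n^3\sum_kk^{2j-6}|I_k|^2)$. Hence the series \eqref{omform} converges on $V\cap\Dc_\C^j$ with locally bounded partial sums, and defines the analytic extension. As $\frac34c_{j3}=2j(2j+1)4^{j-1}$, the diagonal terms add up to
\[
-2j(2j+1)(2n\pi)^{2j-2}I_n+O(n^{2j-2}|I_n|\beta_n).
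\]
This proves \eqref{main}. For later use we note that, on bounded subsets of $V\cap \Dc^j_\C$,
\begin{equation}\label{rough}
\om_n^{(j)\star}=O(n^{2j-1}).
\end{equation}
For $j\ge 2$ this follows from the bound just given, and for $j=1$ from $d_{nk}\ge k$.

(ii) Let $\sigma=2s+3-2j$, so that $\sigma<2$. With $\kappa_{nk}=nk/d_{nk}^2$, estimate \eqref{main} implies
\begin{equation}\label{kap}
|\om_n^{(j)\star}|\le Cn^{2j-2}|I_n|+C\sum_k\kappa_{nk}\,\ep_k\,k^{2j-2}|I_k| .
\end{equation}
By Lemma \ref{lem:kap}, $\|\om^{(j)\star}\|_{\sigma,1}\le C\|I\|_{2s+1,1}+C\sum_kk^{2j-6}|I_k|^2$. The right side is locally bounded when $s\ge s_j$, so the map is analytic.

(iii) Let $k\neq n$ be large. By \eqref{Wsign}, the term of \eqref{omform} with $m=3$ is at most $-cnk^{2j-2}I_k^2/d_{nk}^2$. By \eqref{WT}, the terms with $m\ge5$ are smaller by a factor $O(k^{-2})$. Hence, for finitely supported $I\in V_+$,
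\[
\om_n^{(j)\star}(I)\le C_n-c\sum_kk^{2j-6}I_k^2 .
\]
The first claim follows from Fatou's lemma. For the second, take $I^0$ finitely supported in the given open set, and $I=I^0+\delta k^{-2s-1}e_k$ with $\delta$ small. Then $k^{2j-6}I_k^2=\delta^2k^{2j-8-4s}\to\infty$ as $k\to\infty$.
\end{proof}

\subsection{Hamiltonians}\label{ss:ham}

By \eqref{mean}, $R_k^{(m)}=O(k\ep_k^{(m+1)/2})$. So the $k$th term of \eqref{Hform} is $O(k^{2j-2}|I_k|^2)$, and $H_j^\star$ extends real analytically to $\ell_+^{j-1,2}$, with gradient $\om^{(j)\star}$. This is the first assertion of Theorem \ref{thm:conv}. Note that $H_0^\star=0$.

\begin{lem}\label{lem:one}
If $I=xe_n$ with $x>0$, then $v$ is concave on $G_n$. As $x$ varies, $h_n$ takes every positive value.
\end{lem}

\begin{proof}
By \eqref{pprime}, the logarithmic derivative of $|v'|$ on $G_n$ is
\[
\frac1{\lm-\ld_n}-\frac1{2(\lm-\lm_0^+)}-\frac1{2(\lm-\lm_n^-)}+\frac1{2(\lm_n^+-\lm)} .
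\]
It has the sign of $\lm-\ld_n$, so $v'$ decreases. The second claim is a special case of the Marchenko--Ostrovskii theorem, by which every nonnegative sequence $(h_k)\in\ell^{1,2}$ is the sequence of heights of a potential in $\Hs^0$; see \cite{MO} and \cite[Section 2.5]{KK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} (ii)]
Let $M=2j+3\ge7$ and
\[
\varphi(y)=1-\tbinom M2y^2-\operatorname{Re}(1+iy)^M .
\]
Then $\varphi'(y)/M=\operatorname{Im}(1+iy)^{2j+2}-(2j+2)y$. By \eqref{Hform}, $H_j^\star(xe_1)$ is therefore a positive multiple of $\int_{G_1}\varphi'(v/\pi)\,d\lm$.

Let $m$ be the odd one of $j$ and $j+1$. Then $\pi/3\le m\pi/M<\pi/2$. At $y_1=\tan(m\pi/M)$ we have
\[
-\operatorname{Re}(1+iy_1)^M=(1+y_1^2)^{M/2}\ge2^{M-2}(1+y_1^2)>\tbinom M2y_1^2,
\]
so $\varphi(y_1)>0=\varphi(0)$. Let $y_0>0$ be the first point with $\varphi(y_0)=\varphi(y_1)$, and choose $x$ so that $h_1=\pi y_0$.

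Since $v$ is concave, the image of Lebesgue measure on $G_1$ under $v/\pi$ has a positive nondecreasing density on $[0,y_0)$. Write this density as $\nu([0,y])$ with a positive measure $\nu$. Then
\[
\int_{G_1}\varphi'(v/\pi)\,d\lm=\int_{[0,y_0)}\big(\varphi(y_0)-\varphi(a)\big)\,d\nu(a)>0 .
\]
Thus $H_j^\star(xe_1)>0$. As $H_j^\star$ and its gradient vanish at $0$, it is not concave along this ray.

By \eqref{main}, the Hessian at $0$ is $-2j(2j+1)\diag((2n\pi)^{2j-2})$, which is negative definite and invertible on $\ell^{j-1,2}$. If the Hessian were invertible along the whole ray, it would stay negative definite by continuity. This has just been excluded.
\end{proof}

\subsection{Wellposedness}

We first construct the frequencies of \eqref{gauged}. We choose the $c_i$ so that the first $j$ of them vanish.

\begin{prop}\label{prop:gauge}
There are real analytic functions $c_0,\dots,c_{j-1}$ on $\ell_+^{2j+1,1}$ such that
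\[
\hat\om_n=\om_n^{(j)}+\sum_{i<j}c_i\om_n^{(i)}
\]
vanishes for $n\le j$ and extends real analytically to $\ell_+^{-1,1}$ for every $n$.
\end{prop}

We first record the relation between $H_j$ and $\tilde H_j$. The part of \eqref{Htilde} that is quadratic in the $H_i$ is $-2(2j+1)\sum_{a+b=j-2}H_aH_b$, and the terms of higher degree involve only $H_0,\dots,H_{j-4}$. Inverting this triangular system gives $H_j=\tilde H_j+P_j(\tilde H_0,\dots,\tilde H_{j-2})$ with a polynomial $P_j$. Here $P_1=0$ and $P_2=10\tilde H_0^2$. For $j\ge3$, the only term of $P_j$ containing $\tilde H_{j-2}$ is $4(2j+1)\tilde H_0\tilde H_{j-2}$. With $\tilde\om_n^{(i)}=(2n\pi)^{2i+1}+\om_n^{(i)\star}$, we have
\begin{equation}\label{omj}
\om_n^{(j)}=\tilde\om_n^{(j)}+\sum_{i=0}^{j-2}(\partial_iP_j)\,\tilde\om_n^{(i)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Let $\Pi(\lm)=\prod_{m\le j}(\lm-\ld_m)$, and define
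\[
\hat N_{kl}=-k\pi\,\Pi(\ld_k)\Big\la\frac{p'}{\Pi(\lm)(\lm-\ld_l)}\Big\ra_k,\qquad k,l>j .
\]
On $U_k$ one has $\Pi'/\Pi=O(k^{-2})$. Integration by parts and \eqref{mean} give $\hat N_{kl}=O(\ep_k)$ for $k\ne l$, and $\hat N_{kk}=D_k+O(|\gamma_k|/k^2)$. Hence $\hat N\colon V\to L(\ell^1_\C)$ is analytic and $\hat N-\mathrm{Id}$ is compact.

We show that $\hat N$ is injective at points of $V_+$. Suppose that $\hat Nb=0$ with $b\in\ell^1$ real, and put $f=\sum_{l>j}b_l/(\lm-\ld_l)$. Then $\la(\lm-\ld_k)f\vt_k/(\Pi w_k)\ra_k=0$ for $k>j$. The function $\vt_k/\Pi$ has constant sign on $G_k$. By \eqref{mean}, $(\lm-\ld_k)f$ has a zero $\sigma_k\in G_k$. Thus
\[
f(\lm)\prod_{l>j}\frac{\lm-\ld_l}{\lm-\sigma_l}
\]
is entire. On the circles $|\lm|=(L+\frac12)^2\pi^2$, $L\to\infty$, the product is bounded, because
\[
\sum_l\frac{\gamma_l}{|\lm-\sigma_l|}\le C\sum_l\frac{\sqrt{\ep_l}}{1+|l-L|}\le C .
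\]
Since $f$ tends to zero on these circles, $f=0$ and $b=0$.

By the Fredholm alternative, $\hat N$ is invertible on $V$ after shrinking. We can therefore define analytic functions on $V$ by $\hat\om_n=0$ for $n\le j$ and
\[
\hat\om_n=2^{2j+1}n\pi\,\Pi(\ld_n)\sum_{l>j}(\hat N^{-1})_{ln},\qquad n>j .
\]

Now let $I\in V_+$ be finitely supported. For finitely supported $J$, Lemma \ref{lem:var} and \eqref{exp} give
\begin{equation}\label{gen}
\rho_Jp'=\sum_{i\ge0}4^{-i-1}(\om^{(i)}\cdot J)\,\lm^{-i-3/2}.
\end{equation}
Suppose that $J$ is supported in $\{1,\dots,j\}$ and that $\om^{(i)}\cdot J=0$ for all $i<j$. Then $\rho_J=O(\lm^{-j-1})$, so $\Pi\rho_J=\sum_{l>j}b_l/(\lm-\ld_l)$ with $\hat Nb=0$. Hence $J=0$. Consequently there are unique $c_0,\dots,c_{j-1}$ such that $\om^{(j)}+\sum c_i\om^{(i)}$ vanishes in its first $j$ components.

For $n>j$, take $b=n\pi\Pi(\ld_n)\hat N^{-1}e_n$. It is finitely supported, because the rows of $\hat N$ with $I_k=0$ have only their nonzero diagonal entry. By Lemma \ref{lem:var}, $\Pi^{-1}\sum_lb_l/(\lm-\ld_l)=\rho_J$ for some $J$ with $J_k=\delta_{kn}$ for $k>j$. By \eqref{gen}, $\om^{(i)}\cdot J=0$ for $i<j$, and $\om^{(j)}\cdot J=2^{2j+1}\sum_lb_l=\hat\om_n$. Therefore
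\begin{equation}\label{ci}
\om_n^{(j)}+\sum_{i<j}c_i\om_n^{(i)}=\Big(\om^{(j)}+\sum_{i<j}c_i\om^{(i)}\Big)\cdot J=\hat\om_n .
\end{equation}

It remains to extend the $c_i$. At any point of $\ell_+^{2j+1,1}$ one has $\om_n^{(i)}/(2n\pi)^{2i+1}\to1$, by \eqref{rough} and \eqref{omj}. So the sequences $\om^{(i)}$, $i<j$, are linearly independent. Near that point, $j$ suitable equations $\om_n^{(j)}+\sum c_i\om_n^{(i)}=\hat\om_n$ have a unique solution, which is analytic. By \eqref{ci} it agrees with the $c_i$ above at finitely supported points. By density it solves the equations for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Each of the three equations has the form $z_n(t)=e^{i\om_nt}z_n$ in Birkhoff coordinates, where $\om_n$ is $\om_n^{(j)}$, $\tilde\om_n^{(j)}$ or $\hat\om_n$.

\emph{Wellposedness.} By \cite[Appendix E]{KM}, such a flow defines a continuous map $h^{s+1/2}\to C([-T,T],h^{s+1/2})$ if each $\om_n$ is continuous. The map is real analytic if $\om$ differs from a constant sequence by a real analytic map into $\ell^\infty$. Both properties transfer to $\Hs^s$ by Theorem \ref{birk}. Thus (iii) follows from Proposition \ref{prop:gauge}, and the positive statements in (ii) follow from Theorem \ref{thm:freq} (i) and (ii). For (i), use \eqref{omj}, the inequality $j-2\ge s_j$, and the analyticity of $\tilde H_i$ on $\ell_+^{2i+1,1}$.

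\emph{Illposedness.} It suffices to show that each $\om_n$ is unbounded on the finitely supported points of every nonempty open subset of $\ell_+^{2s+1,1}$. Indeed, let $z=\Phi(q)$ and $z_n\ne0$. The finitely supported points of any ball about $z$ form a convex set, on which $\om_n$ then takes all values in an unbounded interval. Given $\alpha\in\R$, we thus find finitely supported $z^\nu\to z$ with $e^{it\om_n(z^\nu)}=e^{i\alpha}$. The flow preserves the moduli of the coordinates, so the sequence $z^\nu(t)$ is precompact in $h^{s+1/2}$. Its limit points have $n$th coordinate $e^{i\alpha}z_n$, and $\alpha$ is arbitrary.

For (ii), the unboundedness is Theorem \ref{thm:freq} (iii). For (i), we have $j\ge2$. Let $I^0$ be finitely supported, $a>0$, and $I^k=I^0+ak^{3-2j}e_k$. As $k\to\infty$, $I^k\to I^0$ in $\ell^{\sigma,1}$ for every $\sigma<2j-3$, and in particular for $\sigma=2s+1$. It follows that the $\tilde H_i$ with $i\le j-3$, the function $H_{j-2}^\star$, and the $\om_n^{(i)\star}$ with $i\le j$ converge to their values at $I^0$. On the other hand, $\tilde H_{j-2}(I^k)\to\tilde H_{j-2}(I^0)+(2\pi)^{2j-3}a$. By \eqref{omj},
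\[
\om_n^{(j)}(I^k)\to\om_n^{(j)}(I^0)+4(2j+1)(2\pi)^{2j-2}na,
\]
and $a$ is arbitrary.

\emph{Failure of uniform continuity.} Fix a finitely supported $z^0\ne0$ and a small $\delta>0$. Suppose that for large $n$ there are segments within distance $C\delta$ of $z^0$, on which $z_n\ge\delta n^{-s-1/2}$, and on which the oscillation of $\om_n$ tends to infinity with $n$. By the intermediate value theorem, these segments contain points $z,z'$ with $\|z-z'\|\to0$ and $|t(\om_n(z)-\om_n(z'))|=\pi$. Then $\|z(t)-z'(t)\|\ge2\delta$. All these points lie near the compact torus through $z^0$, where $\Phi^{-1}$ is bi-Lipschitz. Since the points $z^0$ are dense, the time-$t$ map is nowhere locally uniformly continuous.

For (ii), use the segment $z^0+rn^{-s-1/2}(e_n+e_{-n})$, $\delta\le r\le2\delta$. On it $\beta_n=O(\delta^2+n^{-4})$, and \eqref{main} gives
\[
\om_n^{(j)\star}=-2j(2j+1)(2\pi)^{2j-2}r^2n^{2j-3-2s}\big(1+O(\delta^2+n^{-4})\big)+O(n^{-3}).
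\]
For small $\delta$ the oscillation tends to infinity, because $s<j-3/2$.

For (i), use $(1+r)z^0+\delta n^{-s-1/2}(e_n+e_{-n})$, $0\le r\le\delta$. Here $s\ge0$, so $I_n\le1/n$ and $\beta_n=O(n^{-2})$. Also $I_n$ does not depend on $r$. By \eqref{main}, \eqref{rough} and \eqref{omj}, $\om_n^{(j)}$ equals
\[
4(2j+1)(2n\pi)^{2j-3}H_0+O(n^{2j-5})
\]
up to a term independent of $r$. The oscillation of $H_0$ on the segment is positive and independent of $n$, which gives the claim.
\end{proof}

\section{KdV}

In this section $\om^\star=\om^{(1)\star}$, and $A$ is the matrix with entries $A_{kn}=\frac nkT_{kn}$. In Lemma \ref{lem:var} we then have $a_k=k\pi(AJ)_k$.

\subsection{Hamiltonian}

\begin{lem}\label{lem:hess}
Let $I\in V_+$ have finite support $S$, and let $J$ be real and supported in $S$. Then
\[
\partial_J^2H_1=-\sum_{k\in S}\mu_k(AJ)_k^2,\qquad \mu_k=\frac{48(k\pi)^3(AI)_k\,\vt_k(\ld_k)^2}{\gamma_k^2/4-(\ld_k-\tau_k)^2}.
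\]
\end{lem}

\begin{proof}
Dots denote derivatives along $I+tJ$ at $t=0$. Put $Q=3(\lm-\rho_I)$, where $\rho_I$ is the function of Lemma \ref{lem:var} for the direction $I$. Since $\la\lm p'\ra_k=-I_k=\la\rho_Ip'\ra_k$, all periods $\la Qp'\ra_k$ vanish. Hence
\[
\Omega(\lm)=\int_{\lm_0^+}^\lm Qp'\,dz
\]
is holomorphic off $G_0$ and the open gaps, and it changes sign across $G_0$. By \eqref{exp},
\[
Q=3p^2+O(\lm^{-1}),\qquad \Omega=p^3+O(\lm^{-1/2}),\qquad \dot p,\ \ddot p=O(\lm^{-3/2}).
\]
Over a large circle we have $H_1=-\frac4{2\pi i}\oint p^4\,d\lm$. Therefore
\begin{equation}\label{Hdd}
\partial_J^2H_1=-\frac{16}{2\pi i}\oint(p^3\ddot p+3p^2\dot p^2)\,d\lm=-\frac{16}{2\pi i}\oint(\Omega\ddot p+Q\dot p^2)\,d\lm .
\end{equation}
The last integrand is single valued across $G_0$. Deform the circle to circuits close to the $G_k$, $k\in S$, and a small circle about $\lm_0^+$.

Fix $k\in S$. The action $I_k$ is affine in $t$, so $\la\ddot p\ra_k=0$, and we may replace $\Omega$ by $\Omega_k=\Omega-\Omega(\lm_k^-)$. Like $p_k$, the function $\Omega_k$ is $w_k$ times a function holomorphic on $U_k$. Since $\theta_k$ has no zero on $G_k$, the quotient $\phi=\Omega_k/p_k$ is holomorphic near $G_k$. By l'H\^opital's rule, $\phi=Q$ at $\lm_k^\pm$. Now
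\[
\Omega_k\ddot p+Q\dot p^2=\tfrac12\phi\,\partial_t^2(p_k^2)+(Q-\phi)\dot p^2 .
\]
The first term on the right is holomorphic near $G_k$. The function
\[
\dot p^2=\big((\lm-\ld_k)\rho_J\vt_k\big)^2/w_k^2
\]
has at most simple poles at $\lm_k^\pm$, and these are cancelled by $Q-\phi$. The only pole left is that of $Q$ at $\ld_k$. The residue there is
\[
-3k\pi(AI)_k\cdot\frac{(k\pi)^2(AJ)_k^2\,\vt_k(\ld_k)^2}{w_k^2(\ld_k)}=\frac{\mu_k}{16}(AJ)_k^2 .
\]
The same argument applies at $\lm_0^+$, with $p$ and $\Omega$ in place of $p_k$ and $\Omega_k$, and leaves no pole. The claim follows from \eqref{Hdd}.
\end{proof}

\begin{prop}\label{prop:fact}
For every $I\in V_+$ there is a diagonal matrix $\mu$, with $c\le\mu_k\le C$ and $\mu_k=6+O(\beta_k)$, such that
\begin{equation}\label{fact}
(\partial_{I_m}\om_n^\star)_{n,m\ge1}=-A^\top\mu A .
\end{equation}
The matrix $A$ has nonnegative entries. On each space $Y$ of Theorem \ref{thm:emb}, the matrices $A$, $A^\top$ and their inverses are bounded uniformly on $V_+$, and differ from the identity by compact operators.
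\end{prop}

\begin{proof}
The inverse of $A$ has the entries $\frac nkN_{kn}$. By Lemma \ref{lem:N} and Proposition \ref{prop:T}, the entries of $A-\mathrm{Id}$ and $A^{-1}-\mathrm{Id}$ are $O(\beta_k\kappa_{kn})$, where $\kappa_{kn}=kn/d_{kn}^2$. The matrix $\kappa$ is symmetric and bounded on $Y$ by Lemma \ref{lem:kap}, and $\diag(\beta_k)$ is compact. This proves the claims on $A$.

Next we estimate the numbers $\mu_k$ of Lemma \ref{lem:hess}. Since $(AI)_k=\frac1k\sum_nT_{kn}g_n$, Proposition \ref{prop:T} gives
\[
(AI)_k\ge I_k/D_k,\qquad (AI)_k=I_k(1+O(\beta_k)).
\]
By (S2), the denominator of $\mu_k$ is $\frac14\gamma_k^2(1+O(\ep_k))$. It is also at least $c\gamma_k^2$ once $V$ is small enough. For large $k$ this follows from the last estimate. For the finitely many other $k$, note that $(\ld_k-\tau_k)^2/\gamma_k^2$, extended by zero at closed gaps, is continuous on $V_+$ and smaller than $1/4$. Lemma \ref{lem:local} and \eqref{asym} now give $c\le\mu_k\le C$ and $\mu_k=6+O(\beta_k)$, with constants independent of $S$.

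For general $I\in V_+$, choose $I^\nu\to I$ in $V_+$ with support $\{1,\dots,\nu\}$. By polarization of Lemma \ref{lem:hess},
\[
\partial_{I_m}\om_n^\star(I^\nu)=-\sum_{k\le\nu}(\mu_kA_{kn}A_{km})(I^\nu),\qquad m,n\le\nu .
\]
Along a subsequence, each $\mu_k(I^\nu)$ converges. The columns of $A(I^\nu)$ converge in $\ell^1$ by Proposition \ref{prop:T}, and each $\beta_k$ is continuous. Passing to the limit gives \eqref{fact} and the bounds on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} (i)]
By Proposition \ref{prop:fact}, for $I\in V_+$ and $J\in\ell^2$,
\begin{equation}\label{coer}
-\sum_{n,m}\partial_{I_m}\om_n^\star\,J_nJ_m\ge c\|AJ\|_{\ell^2}^2\ge c'\|J\|_{\ell^2}^2 .
\end{equation}
Bounded subsets of $\ell^2_+$ are relatively compact in $\ell_+^{-1,1}$. Hence finitely many of the balls $V$ cover such a subset.
\end{proof}

\subsection{Frequencies}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
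Analyticity follows from \eqref{kap} and Lemma \ref{lem:kap}. The statements on the differential follow from Proposition \ref{prop:fact}.

\emph{Injectivity.} It suffices to treat $Y=\ell^{-1,1}$, which contains the other spaces. For $I,I'\in\ell_+^{-1,1}$ we have
\[
\om^\star(I')-\om^\star(I)=\Lambda(I'-I),\qquad \Lambda=\int_0^1\mathrm d_{I+t(I'-I)}\om^\star\,dt .
\]
The operator $\Lambda+6\,\mathrm{Id}$ is compact on $\ell^{-1,1}$, so $\Lambda$ is Fredholm of index zero there. Cover the segment by finitely many balls $V$. Then Proposition \ref{prop:fact} and \eqref{coer} show that $-\Lambda$ is bounded, symmetric and coercive on $\ell^2$. Thus the range of $\Lambda$ contains the dense subspace $\ell^2$ of $\ell^{-1,1}$. Being closed, the range is all of $\ell^{-1,1}$. Hence $\Lambda$ is injective.

\emph{Properness.} All entries of \eqref{fact} are nonpositive. Therefore
\[
-\om_n^\star(I)\ge f_n(I_n),\qquad f_n(x):=-\om_n^\star(xe_n),
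\]
and $f_n$ is nondecreasing. Estimate \eqref{main} near $I=0$ provides $\delta>0$ such that $f_n(x)\ge3x$ for all $n$ and all $x\le\delta n$. Moreover, by \eqref{Hform} and the concavity of $v$,
\[
f_n(x)\ge\frac{-H_1^\star(xe_n)}x=8n\pi\,\frac{\int_{G_n}v^3}{\int_{G_n}v}\ge2n\pi h_n^2 .
\]
By Lemma \ref{lem:one}, it follows that $f_n(x)\to\infty$ as $x\to\infty$.

Suppose now that $\om^\star(I^\nu)$ converges in $Y$. Then each sequence $(I_n^\nu)_\nu$ is bounded. By convergence in $\ell^{-1,1}$, there is $n_0$ with $|\om_n^\star(I^\nu)|<3\delta n$ for all $n\ge n_0$ and all $\nu$. For these $n$ we get $I_n^\nu\le\delta n$, and hence $I_n^\nu\le\frac13|\om_n^\star(I^\nu)|$. So $(I^\nu)$ is precompact in $Y$.
\end{proof}

\begin{rem}\label{rem:opt}
For $m\ne n$, \eqref{fact} and \eqref{Breal} give $-\partial_{I_m}\om_n^\star\ge\mu_mA_{mm}A_{mn}\ge cnI_m/d_{mn}^2$. Integrating from $0$ to $I$ shows that $-\om_n^\star(I)\ge c(I)n^{-3}$ for every $I\ne0$. In particular $\om^\star(I)\notin\ell^{2,1}$, so the restriction $s<1/2$ in Theorem \ref{thm:emb} is necessary.
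\end{rem}

\appendix

\section{Matrix estimates}

\begin{lem}\label{lem:alg}
One has $\|K\|_{L(\ell^1)}\le\|K\|_*\sum_k\ep_k$ and
\[
\|KK'\|_*\le4\|K\|_*\|K'\|_*\sum_l\ep_l,
\]
where the last sum may be restricted to the indices of the nonzero rows of $K'$.
\end{lem}

\begin{proof}
The first bound follows from $d_{kl}\ge k$. For the second, note that $d_{kn}\le d_{kl}+d_{ln}$. Hence
\[
\frac{g_l}{d_{kl}^2d_{ln}^2}\le\frac{2g_l}{d_{kn}^2}\Big(\frac1{d_{kl}^2}+\frac1{d_{ln}^2}\Big)\le\frac{4\ep_l}{d_{kn}^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:kap}
Let $\kappa_{nk}=nk/d_{nk}^2$. For $\sigma<2$ one has $\sum_nn^\sigma\kappa_{nk}\le C(k^\sigma+k^{-3})$. The matrix $\kappa$ is bounded on $\ell^2$, and on $\ell^{\sigma,1}$ for $-3\le\sigma<2$.
\end{lem}

\begin{proof}
We have $\kappa_{nk}\le(1+|n-k|)^{-2}$. This gives boundedness on $\ell^2$, and bounds the part $k/2<n<2k$ of the sum by $Ck^\sigma$. The part $n\le k/2$ is at most $Ck^{-3}\sum_{n\le k}n^{\sigma+1}\le C(k^{-3}+k^\sigma)$. The part $n\ge2k$ is at most $Ck\sum_{n\ge2k}n^{\sigma-3}\le Ck^{\sigma-1}$.
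\end{proof}

\section{Analytic functions of the actions}

The following principle is well known; see \cite[Theorem 20.3]{GK}. We include the version used above.

\begin{lem}\label{lem:act}
Let $I^0\in\ell_+^{-1,1}$, and let $\mathcal B$ be a ball in $h^{-1/2}_\C$ about the point with coordinates $z_{\pm n}=\sqrt{I_n^0}$. Let $f$ be bounded and analytic on $\mathcal B$, and suppose that on real points it depends only on the actions. Then there is an analytic function $F$ on a ball $V$ about $I^0$, with radius depending only on that of $\mathcal B$, such that every $I\in V$ satisfies $F(I)=f(z)$ for some $z\in\mathcal B$ with actions $I$.
\end{lem}

\begin{proof}
Let $\iota$ change the signs of the pairs $(z_n,z_{-n})$ for $n$ in an arbitrary set. The convex set $\mathcal B\cap\iota\mathcal B$ contains real points if it is nonempty. So $f\circ\iota=f$ there, by the identity theorem. Given $a,b\in\C$ and a square root of $a$, there is a square root of $b$ with $|\sqrt a-\sqrt b|^2\le|a-b|$. Hence $F(I):=f(z)$, for any $z\in\mathcal B$ with $z_n=z_{-n}$ and $z_n^2=I_n$, is well defined, bounded and continuous on a ball $V$. It is holomorphic in each $I_n$ away from $I_n=0$, and thus also at $I_n=0$. So $F(I_1,\dots,I_L,I^0_{L+1},\dots)$ is analytic on $V$, and it converges boundedly to $F(I)$ as $L\to\infty$.
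\end{proof}

\end{document}
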